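\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\matr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[The range of equidistribution]{The range of equidistribution for
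Kronecker sequences along closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Str\"ombergsson proved that, for almost every $\alpha$, the points
$m\alpha$ ($m\le M$) on a closed horocycle of length $\ell=M^\nu$
equidistribute in the unit tangent bundle of a hyperbolic surface of finite
area. We ask how long the horocycle may be. On every non-arithmetic surface we
show that, for almost every $\alpha$, equidistribution holds uniformly in the
range $\log\log\ell=o(M)$. This is optimal: when $\log\log\ell\sim\kappa M$,
the limit measures are exactly the probability measures of relative entropy at
most $\kappa$. On arithmetic surfaces we obtain the range
$\log\ell\le M^\theta$ for some $\theta>0$. For congruence subgroups every
$\theta<1$ is admissible, and $\theta=1$ is not.
\end{abstract}

\maketitle

\section{Introduction}

Long closed horocycles become uniformly distributed on a hyperbolic surface of
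finite area \cite{Sa}, and several problems in number theory lead one to ask
the same of a thin set of points on such a horocycle. The present paper
concerns the question of how thin the set can be when it is a generic
arithmetic progression.

Let $G=\PSL(2,\R)$ act on the upper half-plane $\HH$. Let $\Gamma\subset G$ be
a cofinite Fuchsian group with a cusp at $\infty$, whose stabilizer is
generated by $z\mapsto z+1$. We identify the unit tangent bundle of
$\Gamma\bs\HH$ with $X=\Gamma\bs G$, and let $\mu$ be the invariant
probability measure on $X$. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
The upward unit vector at $x+iy$ is $\Gamma n(x)a(y)$. As $x$ varies it traces
a closed horocycle of length $1/y$. We study the measures
\[
\lambda^\alpha_{M,y}=\frac1M\sum_{m=1}^M\delta_{\Gamma n(m\alpha)a(y)} ,
\]
and write $\lambda^\alpha_{M,y}\to\mu$ for convergence against every bounded
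continuous function. Our starting point is the main theorem of \cite{MS}.

\begin{theorem}[Marklof and Str\"ombergsson]\label{MS}
Fix $\nu>0$. For almost every $\alpha$ and all $0<C_1<C_2$, we have
$\lambda^\alpha_{M,y}\to\mu$ uniformly as $M\to\infty$ with
$C_1M^{-\nu}\le y\le C_2M^{-\nu}$.
\end{theorem}

For individual Diophantine $\alpha$, \cite[Theorem 3]{MS} gives a range of
exponents $\nu<2$. Hille \cite{H} has recently reached $\nu=2$, for the groups
$\Gamma_0(N)$ and all $\alpha$ of irrationality exponent less than three.
Burrin, Shapira and Yu \cite{BSY} consider translates of rational points on the
modular surface. They allow arbitrarily small heights, prescribed in advance,
and obtain almost sure equidistribution along a subsequence. We know of no
earlier extension of Theorem \ref{MS} beyond the polynomial range.

We prove that, in the non-arithmetic case, the horocycle may be almost doubly
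exponentially long.

\begin{theorem}\label{MAIN}
Let $\Gamma$ be non-arithmetic. For almost every $\alpha$ we have
$\lambda^\alpha_{M,y}\to\mu$, uniformly as
\[
y\to0\qquad\text{and}\qquad \frac{M}{\log\log(1/y)}\to\infty .
\]
\end{theorem}

This range is exact, and we can describe what happens at its boundary. For a
probability measure $\lambda$, let
$\Ent(\lambda)=\int\log(d\lambda/d\mu)\,d\lambda$ if $\lambda$ is absolutely
continuous with respect to $\mu$, and $\Ent(\lambda)=\infty$ otherwise. The
next result is an analogue of the Erd\H os--R\'enyi law \cite{ER}.

\begin{theorem}\label{ENT}
Let $\Gamma$ be non-arithmetic. For almost every $\alpha$ the following holds
for all $0<\kappa<\infty$. The vague limits of $\lambda^\alpha_{M,y}$ along
sequences with
\[
y\to0,\qquad \frac{\log\log(1/y)}{M}\to\kappa
\]
are precisely the probability measures $\lambda$ on $X$ with
$\Ent(\lambda)\le\kappa$.
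\end{theorem}

For the modular group the threshold is only singly exponential.

\begin{theorem}\label{ARITH}
For every $\Gamma$ there is $\theta>0$ such that, for almost every $\alpha$, we
have $\lambda^\alpha_{M,y}\to\mu$ uniformly as $y\to0$ with
$y\ge\exp(-M^\theta)$. If $\Gamma$ is a congruence subgroup of $\PSL(2,\Z)$,
this holds for every $\theta<1$ and fails for $\theta=1$.
\end{theorem}

\begin{remark}
For congruence subgroups we determine the exponent, but not the finer
threshold. For other arithmetic groups we do not determine the best range. All
our results concern bounded test functions and generic $\alpha$.
\end{remark}

Theorems \ref{MAIN} and \ref{ENT} depend on the asymptotic independence of a
growing number of the points. Write $\|\Phi\|$ for the larger of the supremum
norm and the Lipschitz constant of a function $\Phi$ on $X^k$.

\begin{theorem}\label{JOINT}
Let $\Gamma$ be non-arithmetic. There is $c>0$ such that for all large $t$, all
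$k\le\exp(c\sqrt{\log t})$ and all distinct positive integers
$m_1,\dots,m_k\le\exp(t^c)$,
\[
\Bigl|\int_0^1\Phi\Bigl(\bigl(\Gamma n(m_i\alpha)a(e^{-t})\bigr)_{i\le k}\Bigr)
\,d\alpha-\mu^k(\Phi)\Bigr|\le\|\Phi\|\exp(-t^c).
\]
\end{theorem}

For fixed $m_i$ and without a rate, statements of this kind follow from
Ratner's theory. Compare Str\"ombergsson's limit theorem for non-arithmetic
groups \cite[Corollary 6.5]{S1}. Effective results for arithmetic quotients
with a fixed number of factors are given in \cite{LMW,LMY}. We need
$k\asymp\log t$, and we make no assumption on the matrix entries of $\Gamma$.

In Section \ref{SFEW} we show that few horocycle arcs can correlate with a
given weight. This uses Ratner's shearing property \cite{R1}, together with
mixing and the Cauchy--Schwarz inequality in the spirit of Venkatesh \cite{V}.
Non-arithmeticity enters in Section \ref{SGAP}, through a gap theorem. It is
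analogous to that of Solan \cite{So} for $\SL(2,\C)$, but must be uniform under
deformation of $\Gamma$. Its proof adapts the harmonic map approach to
Margulis' commensurator superrigidity, cf.\ \cite{GKM}. Theorem \ref{JOINT} is
proved in Section \ref{SJOINT}, and the other theorems in Sections
\ref{SVAR}--\ref{SNEG}.

\section{Dynamical preliminaries}

Unless otherwise stated, $C$ and all implied constants depend only on $\Gamma$.
In particular they do not depend on the number $k$ of factors.

Let $\|g\|$ be the Euclidean norm of a matrix. The same norm on
$\mathfrak g=\mathfrak{sl}(2,\R)$ defines a left invariant metric $d$ on $G$,
and hence on $X$. On $X^k$ we use the maximum metric, and $G$ acts diagonally.
Right translation by $g$ is $O(\|g\|^2)$-Lipschitz. For $Y\ge2$ put
$X_Y=\{\Gamma g:\|g\|^2\le Y\}$. This set is covered by $O(Yr^{-3})$ balls of
radius $r\le1$. There is a function $\chi_Y:X\to[0,1]$, equal to $1$ outside
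$X_Y$, with $\|\chi_Y\|\ll1$ and $\mu(\chi_Y)\ll1/Y$.

We fix $\beta\in(0,\frac14)$ such that, for $g=(g_i)\in G^k$, $x\in X_Y$ and
$0<y\le1$,
\begin{gather}
\int\Phi(z)\Phi'(zg)\,d\mu^k(z)=\mu^k(\Phi)\mu^k(\Phi')
+O\bigl(k\|\Phi\|\|\Phi'\|\max_i\|g_i\|^{-\beta}\bigr),\label{MIX}\\
\int_0^1f(xn(s)a(y))\,ds=\mu(f)+O\bigl(\|f\|(Yy)^\beta\bigr).\label{ARC}
\end{gather}
See \cite{R2} for \eqref{MIX} with $k=1$, and \cite[Theorem 1]{S2} for
\eqref{ARC}. One passes from smooth to Lipschitz functions by convolution, at
the cost of decreasing $\beta$. For general $k$, \eqref{MIX} follows on
replacing the pairs $(z_i,z_ig_i)$ by independent pairs, one at a time.

We call $f:X\to\R$ \emph{normalized} if $\mu(f)=0$ and $\|f\|\le1$. The
\emph{discrepancy} of a probability measure $\lambda$ on $X^k$ is
$\DD(\lambda)=\sup_{\|\Phi\|\le1}|\lambda(\Phi)-\mu^k(\Phi)|$.

\begin{lemma}\label{CONV}
Suppose that $|\int\prod_{i\in I}f_i(x_i)\,d\lambda|\le\eta$ for all nonempty
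$I\subset\{1,\dots,k\}$ and all normalized $f_i$. Then
$\DD(\lambda)\ll k\eta^{1/(6k)}$.
\end{lemma}

\begin{proof}
For $r\le\frac12$, cover $X_{1/r}$ by $O(r^{-4})$ balls of radius $r$. Choose
$r^{-1}$-Lipschitz functions $\psi_j:X\to[0,1]$, equal to $1$ on these balls
and supported on their doubles. The functions
$\max_{i\le j}\psi_i-\max_{i<j}\psi_i$, together with $1-\max_i\psi_i$, form a
partition of unity by functions of norm at most $2/r$. The last one has
integral $O(r)$. Split each function into its mean and a multiple of a
normalized function. This shows that the $\lambda$- and $\mu^k$-integrals of
each member of the product partition on $X^k$ differ by at most
$(1+2/r)^k\eta$. Hence $\DD(\lambda)\ll kr+(C/r)^{5k}\eta$. Take
$r=C\eta^{1/(6k)}$. If this exceeds $\frac12$, there is nothing to prove.
\end{proof}

For $T\ge1$ put $d_T(x,x')=T\,d(xa(T),x'a(T))$. This is the left invariant
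metric in which $\matr{w_0}{w_+}{w_-}{-w_0}\in\mathfrak g$ has length
$(w_+^2+2T^2w_0^2+T^4w_-^2)^{1/2}$. Thus
\begin{equation}\label{MONO}
d_T\le d_{T'}\le(T'/T)^2d_T\qquad(T\le T').
\end{equation}
Right translation by $n(s)$, $|s|\le T$, is $O(1)$-Lipschitz for $d_T$. A
$d_T$-ball in $X$ of radius $r\le T$ has measure $O(r^3T^{-3})$. Finally, if
$g\cdot s$ denotes the M\"obius action of $g=(g_{ij})$, then
\begin{equation}\label{SHEAR}
g\,n(s)=n(g\cdot s)
\begin{pmatrix}(g_{21}s+g_{22})^{-1}&0\\g_{21}&g_{21}s+g_{22}\end{pmatrix}.
\end{equation}

\section{Correlations with a prescribed weight}\label{SFEW}

The point of the next proposition is that the number of balls grows very slowly
with $T$. The function $\Omega$ penalizes badly distributed orbits.

\begin{proposition}\label{FEW}
The following holds for every sufficiently large constant $B$. Let $k\ge1$,
$0<\eta\le(Bk)^{-1}$, and $T=\eta^{-u}$ with $u\ge Bk$. Let
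$F(x)=f_1(x_1)\cdots f_k(x_k)$ with normalized $f_i$. Then there is
$\Omega:X^k\to[0,\infty)$, with $\mu^k(\Omega)\le\eta$ and
$\|\Omega\|\le T^{\beta/2}$, such that for every measurable
$\phi:[0,T]\to[-1,1]$ the set of $x\in X^k$ satisfying
\begin{equation}\label{BAD}
\frac1T\int_0^T\bigl(\phi(s)F(xn(s))-\Omega(xn(s))\bigr)\,ds\ge2\eta
\end{equation}
is covered by at most $\eta^{-Bk^2\log u}$ balls of $d_T$-radius $\eta^{-B}$.
\end{proposition}

\begin{proof}
Implied constants in this proof do not depend on $B$. Put
\[
H=\eta^{-3/\beta},\qquad\delta=\frac{\beta^2}{400k},\qquad
T_j=(\eta T/2)^{(1-\delta)^j}\quad(j\ge0).
\]
Let $J$ be the least index with $T_J^\delta<2H$, so that $1\le J\ll k\log u$.
For $j<J$ put $R_j=T_j^{4\delta}$ and $L_j=T_j^{\beta/8}$. Then $R_j\ge H^4$
and $L_j^{\beta/2}\ge R_j^{6k}$.

We first construct $\Omega$. For $v\in\R^k$ let
$F_v(x)=\prod_if_i(x_i)f_i(x_in(v_i))$, and set
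\begin{gather*}
\Delta_j(x)=\sup_{|v|_\infty\le R_j}
\Bigl|\frac1{L_j}\int_0^{L_j}F_v(xn(s))\,ds-\mu^k(F_v)\Bigr|,\\
\Omega(x)=\eta^{-3}\Bigl(\sum_{j<J}\Delta_j(x)+\sum_{i\le k}\chi_H(x_i)\Bigr).
\end{gather*}
Here $\|F_v\|\ll kR_j^2$. By \eqref{MIX}, the expression under the supremum has
$L^2$-norm $O(k^2R_j^2L_j^{-\beta/2})$. It is $O(k)$-Lipschitz in $v$. Using a
net of mesh $1/R_j$, we obtain
\[
\mu^k(\Delta_j)\ll kR_j^{-1}+(3R_j^2)^kk^2R_j^2L_j^{-\beta/2}\ll k^2R_j^{-1}.
\]
Since $R_{j-1}\ge H^{4\delta}R_j$, we have $\sum R_j^{-1}\ll kH^{-4}$. Hence
$\mu^k(\Omega)\ll\eta^8$. Also $\|\Omega\|\ll\eta^{-3}kJT^{\beta/4}$. Both
claimed bounds on $\Omega$ follow for large $B$.

Call $x$ \emph{$\phi$-persistent} if
\[
\frac1S\int_0^S\bigl(\phi(s)F(xn(s))-\Omega(xn(s))\bigr)\,ds\ge\eta
\qquad\text{for all }0<S\le T_0 .
\]
The corresponding averages of $\Omega$ are then at most $1$. Thus $x\in X_H^k$,
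and the average of $\Delta_j(xn(s))$ over $[0,T_j]$ is at most $\eta^3$. We
claim that if $j<J$, $x$ is persistent and
$H\le d_{T_j}(x,x')\le T_j^{3\delta}$, then
\begin{equation}\label{ORTH}
\frac1{T_j}\int_0^{T_j}F(xn(s))F(x'n(s))\,ds\ll\eta^3 .
\end{equation}
For each $i$ write $x_i'=x_ig$ with $d_{T_j}(1,g)=d_{T_j}(x_i,x_i')$,
representing $g$ by a matrix near the identity. The largest coefficient of
\[
Q_i(r)=g_{12}+(g_{11}-g_{22})T_jr-g_{21}T_j^2r^2
\]
has size $\asymp d_{T_j}(x_i,x_i')$. By \eqref{SHEAR}, for $0\le s\le T_j$ the
point $x_i'n(s)$ is within $O(R_j^2/T_j)$ of $x_in(s)n(Q_i(s/T_j))$. So the
integrand in \eqref{ORTH} is $F_{Q(s/T_j)}(xn(s))+O(kR_j^2/T_j)$, where
$Q=(Q_i)$ satisfies $|Q|_\infty\le R_j$ on $[0,1]$. Insert a further average
over shifts of $s$ by $[0,L_j]$, and freeze $Q$ in that average. The left side
of \eqref{ORTH} becomes
\[
\int_0^1\mu^k(F_{Q(r)})\,dr+O(\eta^3+kR_jL_j/T_j),
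\]
and $kR_jL_j/T_j\le\eta^3$. By \eqref{MIX},
$\mu^k(F_v)\ll(1+|v_i|)^{-\beta}$ for each $i$. Some $Q_i$ has a coefficient of
size $\gg H$. As $\beta<\frac12$, the last integral is therefore
$O(H^{-\beta})=O(\eta^3)$. This proves \eqref{ORTH}.

Now consider $p$ $\phi$-persistent points which lie in a ball of
$d_{T_{j+1}}$-radius $H$ and are $H$-separated for $d_{T_j}$. By \eqref{MONO}
their mutual $d_{T_j}$-distances are at most
$2HT_j^{2\delta}\le T_j^{3\delta}$. Pair $\phi$ with the sum of the $p$
functions $F(xn(s))$ on $[0,T_j]$. By \eqref{ORTH} and Cauchy--Schwarz,
$\eta p\le(p+Cp^2\eta^3)^{1/2}$, whence $p\le2\eta^{-2}$. The set $X_H^k$ is
covered by $(CHT_J^6)^k=\eta^{-O(k^2)}$ balls of $d_{T_J}$-radius $H$.
Descending from $j=J$ to $j=0$, we find that the $\phi$-persistent points are
covered by
\[
K_0=\eta^{-O(k^2)}(2\eta^{-2})^J=\eta^{-O(k^2\log u)}
\]
balls of $d_{T_0}$-radius $H$.

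Finally, let $x$ satisfy \eqref{BAD}. Put
\[
\Psi(s)=\int_0^s\bigl(\phi(r)F(xn(r))-\Omega(xn(r))-\eta\bigr)dr,\qquad
\Psi_*(s)=\min_{[s,T]}\Psi .
\]
The function $\Psi_*$ is nondecreasing, $1$-Lipschitz, and locally constant
where $\Psi_*<\Psi$. It increases by at least $\eta T$ on $[0,T]$. Hence
$\Psi_*(s_0)=\Psi(s_0)$ on a subset of $[0,T-T_0]$ of measure at least
$\eta T/2$. For such $s_0$ the point $xn(s_0)$ is
$\phi(s_0+\cdot)$-persistent.

Given $p$ points which satisfy \eqref{BAD} and are $\eta^{-B}$-separated for
$d_T$, some $s_0$ therefore works for at least $\eta p/2$ of them. By
\eqref{MONO} their translates by $n(s_0)$ have mutual $d_{T_0}$-distances
$\gg\eta^{2-B}$, and these exceed $2H$. Thus $p\le2K_0/\eta$, and the
proposition follows.
\end{proof}

\begin{corollary}\label{FEWCOR}
Let $B$ be sufficiently large, $0<\eta\le1/B$, and $T=\eta^{-u}$ with $u\ge B$.
Let $f$ be normalized and $\phi:[0,1]\to[-1,1]$ measurable. The set of
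$x\in X_{\eta^{-2}}$ with
\[
\int_0^1\phi(s)f(xn(s)a(1/T))\,ds\ge4\eta
\]
is covered by at most $\eta^{-B\log u}$ balls of $d$-radius $\eta^{-B}/T$.
\end{corollary}

\begin{proof}
Take $k=1$ above. By \eqref{ARC}, the mean of $\Omega$ over the arc is at most
$\eta+O(\eta^{-2\beta}T^{-\beta/2})\le2\eta$. Hence $xa(1/T)$ satisfies
\eqref{BAD} with the weight $\phi(s/T)$.
\end{proof}

We fix such a $B$ from now on.

\section{A gap theorem for non-arithmetic groups}\label{SGAP}

In this section $\Gamma$ is non-arithmetic and torsion free. By Margulis'
theorem \cite[Ch.~IX]{M} its commensurator $\Gamma^+$ is a lattice. If
$g\notin\Gamma^+$, then $\langle\Gamma,g\rangle$ is not discrete, and hence is
dense in $G$. We use the same letters for subgroups of $G$ and their preimages
in $\SL(2,\R)$.

Let $\mathcal R$ be the set of homomorphisms $\rho:\Gamma^+\to\SL(2,\R)$ which
fix $-1$ and $n(1)$ and send unipotent elements to unipotent elements. As
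coordinates we use the entries of the images of a finite generating set. Then
$\mathcal R$ is a real algebraic set defined over $\Q$. We call $\rho$
\emph{algebraic} if its coordinates are algebraic numbers. Let $\rho_0$ be the
inclusion. By the stability of Fuchsian groups under type preserving
deformations \cite{B,DE}, every $\rho$ near $\rho_0$ is an isomorphism onto a
lattice. It is induced by a $2$-bi-Lipschitz homeomorphism of $\HH$, which
tends to the identity as $\rho\to\rho_0$.

\begin{proposition}\label{GAP}
There are a neighbourhood $\mathcal U$ of $\rho_0$ in $\mathcal R$ and a number
$s<1$ with the following property. Let $\rho\in\mathcal U$ be algebraic, let
$r\ne1$ be a positive rational, and put
\[
\Lambda=\{\gamma\in\Gamma:a(r)\rho(\gamma)a(r)^{-1}\in\rho(\Gamma)\}.
\]
Then each coset $\Lambda\gamma_0\subset\Gamma$ contains $O(Y^s)$ elements
$\gamma$ with $\|\gamma\|^2\le Y$, uniformly in $\rho$, $r$, $\gamma_0$ and $Y$.
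\end{proposition}

Suppose the Laplace spectrum of $\Lambda\bs\HH$ lies in $[s(1-s),\infty)$, with
$\frac12<s<1$. Then integration over discs of radius $R$ is an operator of norm
$O(e^{sR})$ on $L^2(\Lambda\bs\HH)$. Testing it on small discs about $i$ and
$\gamma_0i$, with $R=\log Y+O(1)$, gives the asserted count. It therefore
suffices to bound the bottom of the spectrum away from zero.

Assume this is impossible. Then there are algebraic $\rho_j\to\rho_0$ and
elements $g_j=a(r_j)$ as above such that, with
\[
\Gamma_j=\rho_j(\Gamma),\qquad\Gamma_j^+=\rho_j(\Gamma^+),\qquad
\Lambda_j=\Gamma_j\cap g_j^{-1}\Gamma_jg_j,
\]
there are compactly supported real Lipschitz functions $\varphi_j$ on
$\Lambda_j\bs\HH$ satisfying
\begin{equation}\label{FOLNER}
\|\varphi_j\|_2=1,\qquad\|\nabla\varphi_j\|_2\to0 .
\end{equation}
We have $g_j\notin\Gamma_j^+$, since no discrete group contains both $n(1)$ and
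$g_j$. Let $\KK_j$ be a number field containing the entries of $\Gamma_j$ and
$g_j$. We shall derive a contradiction, passing to subsequences freely.

For $\gamma\in\Gamma$ let $\tau_\gamma(\rho)=4\rho(\gamma)_{21}^2$. Then
\begin{equation}\label{TRACE}
\tr\rho\bigl(n(-2l)\gamma n(2)\gamma^{-1}\bigr)=2+l\tau_\gamma(\rho)
\qquad(l\in\Z).
\end{equation}
There is $\gamma_1\in\Gamma$ with $\tau_{\gamma_1}(\rho_0)\notin\Z$. Otherwise
the $\Gamma$-conjugates of $\matr0200$, which span $\mathfrak g$, would have
integral products under the trace form. They would then generate an integral
lattice preserved by $\Gamma$, and $\Gamma$ would be arithmetic.

Let $S$ consist of $\gamma_1$ and the elements
$\gamma_1^{-e}\gamma\gamma_1^{e'}$, where $e,e'\in\{0,1\}$ and $\gamma$ runs
through a finite generating set of $\Gamma$. For a place $v$ of $\KK_j$, let
$|\cdot|_v$ extend the usual absolute value on $\Q_v$. Put $\epsilon_v=1$ if
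$v$ is archimedean and $\epsilon_v=0$ otherwise, and define
\[
\Theta_v=\max_{\gamma\in S}\log^+|\tau_\gamma(\rho_j)|_v,\qquad
L_v=\Theta_v+\log^+|\tau_{\gamma_1}(\rho_j)^{-1}|_v+\epsilon_v .
\]

\begin{lemma}\label{PLACE}
Along a subsequence there are places $v_j$ and an element $\gamma_*\in S$ for
which one of the following holds.
\begin{itemize}
\item[(A)] The $v_j$ come from embeddings $\KK_j\to\C$ under which
$\tau_{\gamma_*}(\rho_j)$ tends to a limit different from
$\tau_{\gamma_*}(\rho_0)$, and $L_{v_j}$ is bounded.
\item[(B)] We have $\log|\tau_{\gamma_*}(\rho_j)|_{v_j}\gg L_{v_j}>0$, and
either all $v_j$ are finite or $L_{v_j}\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_v=[\KK_{j,v}:\Q_v]/[\KK_j:\Q]$ and $\mathfrak h_j=\sum n_v\Theta_v$. By
the product formula, $\sum n_vL_v\le2\mathfrak h_j+1$. If
$\mathfrak h_j\to\infty$, some place satisfies
$L_v+\mathfrak h_j\epsilon_v<4\Theta_v$, and we obtain (B).

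Let $\mathfrak h_j$ be bounded, and suppose that (A) cannot be arranged. At
least half of the embeddings $\KK_j\to\C$ have $L_v\le4\mathfrak h_j+2$. Hence,
for each $\gamma\in S$, at least half of the conjugates of
$\tau_\gamma(\rho_j)$ lie in a disc of diameter $\ve_j\to0$. This number has
bounded height. If its degree were $D\ge3$, the discriminant of its minimal
polynomial would have modulus at most $e^{O(D^2)}\ve_j^{D^2/8}<1$. So the
degree is eventually at most two. By Northcott's theorem,
$\tau_\gamma(\rho_j)=\tau_\gamma(\rho_0)$ for all $\gamma\in S$ and large $j$.
If $\tau_{\gamma_1}(\rho_0)$ were irrational, an embedding which moves it would
give (A). It is thus rational, and a prime dividing its denominator gives (B).
\end{proof}

If $v_j$ is archimedean, let $\ZZ_j$ be hyperbolic $3$-space $\HH^3$. Otherwise
let it be the Bruhat--Tits tree at $v_j$, metrized so that $g$ moves the base
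vertex by $2\log\|g\|_{v_j}$. In case (B) we then divide the metric by
$L_{v_j}$. All these spaces are CAT$(-1)$, and $\SL(2,\KK_j)$ acts on $\ZZ_j$
by isometries. We denote this action by $\sigma_j$.

We use three standard facts about maps from a hyperbolic surface to such
spaces. If the action fixes no point at infinity and admits an equivariant map
of finite energy, it admits one of least energy \cite[\S2]{KS2},
\cite[\S7]{GS}. The Lipschitz constant of such a \emph{harmonic} map on a disc
is bounded in terms of its energy on a larger concentric disc, independently of
the target \cite[Theorem 2.4.6]{KS1}. The distance between two harmonic maps is
subharmonic \cite{SY}, \cite[\S5]{GS}.

\begin{lemma}\label{HARM}
There are $\Gamma_j$-equivariant harmonic maps $h_j:\HH\to\ZZ_j$ whose energies
on $\Gamma_j\bs\HH$ are bounded. In particular the $h_j$ are uniformly
Lipschitz on each compact set.
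\end{lemma}

\begin{proof}
The group $\Gamma_j$ is Zariski dense, so it fixes no point at infinity. Put
$L=L_{v_j}$. It suffices to construct a $\sigma_j\rho_j$-equivariant map which
is $O(L)$-Lipschitz for the undivided metric. In the basis
$e_1,\rho_j(\gamma_1)e_1$, the squares of the entries of the generators are of
the form $\tau_\gamma(\rho_j)/\tau_{\gamma_1}(\rho_j)$ with $\gamma\in S$. So
the generators move some point $o$ by $O(L)$. Triangulate the compact core of
$\Gamma\bs\HH$, with one vertex on each boundary horocycle. Map the lifted
vertices equivariantly to the orbit of $o$, and extend by geodesic coning.

Write a cusp as $\{x+iy:y\ge y_0\}$ modulo $z\mapsto z+1$, and let $p$ be the
isometry corresponding to its generator. Let $c$ be the ray from the image of
the vertex $iy_0$ to the fixed point of $p$ at infinity. Map $[0,1]+iy$ at
constant speed onto the segment $[c(r),pc(r)]$, where $r=CL\log(y/y_0)$. The
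length $\ell_r$ of this segment satisfies $\ell_0\ll L$. In a tree
$\ell_r=\max(0,\ell_0-2r)$, while in $\HH^3$ we have
$\sinh(\ell_r/2)=e^{-r}\sinh(\ell_0/2)$ and $L\ge1$. For large $C$ this gives
$\ell_r\ll L/y$. By convexity of the metric, the map is $O(L)$-Lipschitz.
\end{proof}

Define
\begin{equation}\label{DJ}
h_j'=\sigma_j(g_j)^{-1}\circ h_j\circ g_j,\qquad D_j=d(h_j,h_j'),\qquad
u_j=(1+D_j^2)^{1/2}.
\end{equation}
The functions $D_j$ and $u_j$ are subharmonic and $\Lambda_j$-invariant.

\begin{lemma}\label{BASE}
After replacing $g_j$ in \eqref{DJ} by a suitable element of
$\Gamma_jg_j\Gamma_j$, we may assume that $g_j\to g_\infty\notin\Gamma^+$, and
that $u_j-u_j(i)$ converges locally uniformly to a harmonic function.
\end{lemma}

\begin{proof}
Lift functions on $\HH$ to $G$, and let $\omega_j=\varphi_j^2\,dx$ be the
resulting probability measure on $\Lambda_j\bs G$. By \eqref{FOLNER}, right
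translation changes $\omega_j$ by $o(1)$ in total variation, uniformly on
compact subsets of $G$. Consider the two maps $\pi_1x=\Gamma_jx$ and
$\pi_2x=\Gamma_jg_jx$ to $\Gamma_j\bs G$. Each pushes $\omega_j$ to a measure
with density $\psi^2$, where $\|\nabla\psi\|_2\le\|\nabla\varphi_j\|_2$. The
surfaces $\Gamma_j\bs\HH$ have a uniform spectral gap. So both images are
within $o(1)$ of the invariant probability measure, in total variation.

Let $\zeta$ be the indicator of the set where $\pi_1x$ and $\pi_2x$ both have
representatives of squared norm at most $Y$. For $g\in G$,
\begin{multline*}
\int\zeta(x)\bigl(u_j(xg)+u_j(xg^{-1})-2u_j(x)\bigr)\,d\omega_j\\
=\int\bigl(u_j(xg)-u_j(x)\bigr)
\Bigl[\bigl(\zeta(x)-\zeta(xg)\bigr)\varphi_j^2(x)
+\zeta(xg)\bigl(\varphi_j^2(x)-\varphi_j^2(xg)\bigr)\Bigr]dx .
\end{multline*}
We have $|u_j(xg)-u_j(x)|\le e_j(\pi_1x)+e_j(\pi_2x)$, where
$e_j(x)=d(h_j(xi),h_j(xgi))$. By Lemma \ref{HARM} the $e_j$ are bounded in
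$L^2(\Gamma_j\bs G)$. For fixed $Y$ they are also uniformly bounded where the
bracket is nonzero. Hence the second term in the bracket contributes $o(1)$. By
Cauchy--Schwarz the first contributes $O(Y^{-1/2})+o(1)$. These bounds are
uniform for $g$ in a compact set. Average over the $g$ for which $gi$ is within
distance $R$ of $i$, and let $j\to\infty$ and then $Y\to\infty$. If $P_R$
denotes the mean over discs of radius $R$, we conclude that the nonnegative
function $P_Ru_j-u_j$ tends to zero in $\omega_j$-probability.

Next, $d(\Gamma_j^+x,\Gamma_j^+g_jx)$ does not tend to zero in probability.
Suppose it did. With probability $1-o(1)$ there would be a unique small
$w(x)\in\mathfrak g$ with $\Gamma_j^+g_jx=\Gamma_j^+x\exp w(x)$. It is nonzero,
since $g_j\notin\Gamma_j^+$. For each fixed $g$ we would have
$w(xg)=\Ad(g^{-1})w(x)$ with probability $1-o(1)$. A weak limit of the laws of
$\R w(x)$ would be a $G$-invariant probability measure on
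$\mathbb P(\mathfrak g)$. There is none, because $n(1)$ and its transpose each
preserve only a point mass, and the two points differ.

By a diagonal argument we may thus choose $x_j\in G$ with three properties:
$\pi_1x_j$ and $\pi_2x_j$ have bounded representatives; their images in
$\Gamma_j^+\bs G$ stay a positive distance apart; and
$(P_Ru_j-u_j)(x_j)\to0$ for every positive integer $R$. Write
$x_j=\gamma_j\xi_j$ and $g_jx_j=\gamma_j'\xi_j'$, with
$\gamma_j,\gamma_j'\in\Gamma_j$, $\xi_j\to\xi$ and $\xi_j'\to\xi'$. Then
$\gamma_j'^{-1}g_j\gamma_j\to\xi'\xi^{-1}\notin\Gamma^+$. Using this element in
\eqref{DJ} replaces $u_j$ by $u_j\circ\gamma_j$. The new functions are
uniformly Lipschitz on compact sets. Any limit of $u_j-u_j(i)$ is subharmonic,
and its value at $\xi i$ equals its mean over arbitrarily large discs about
that point. It is therefore harmonic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GAP}]
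Take an ultralimit of the pointed spaces $(\ZZ_j,h_j(i))$. We obtain a space
$\ZZ$, an action $\sigma$ of $\Gamma$, and an equivariant locally Lipschitz map
$h:\HH\to\ZZ$. One of the following alternatives holds.
\begin{itemize}
\item[(i)] There is a Busemann function $b$ on $\ZZ$ such that $b\circ h$ is
harmonic.
\item[(ii)] The $h_j'$ have a limit $h'$, and $D=d(h,h')$ is constant. Here
$d(h'(z),h'(w))=d(h(g_\infty z),h(g_\infty w))$.
\end{itemize}
Indeed, suppose that $D_j(i)\to\infty$, and let $m_j$ be the midpoint of
$[h_j(i),h_j'(i)]$. By the CAT$(-1)$ property,
$D_j=d(h_j,m_j)+d(h_j',m_j)+o(1)$ locally uniformly. After subtracting
constants, the two summands have subharmonic limits whose sum is harmonic. This
gives (i). If $D_j(i)$ is bounded, then $D$ is subharmonic and
$u=(1+D^2)^{1/2}$ is harmonic. If $D$ has a zero, $u$ is constant by the
minimum principle. Otherwise $D$ is a strictly concave function of $u$, and
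again $u$ is constant. This gives (ii).

\emph{Case} (A). Here $\ZZ=\HH^3$, the maps $h$ and $h'$ are smooth and
harmonic, and $\sigma$ takes values in $\SL(2,\C)$. Formula \eqref{TRACE} holds
for $\sigma$, with the limiting values $\tau_\gamma(\sigma)$. As $L_{v_j}$ is
bounded, $\tau_{\gamma_1}(\sigma)\ne0$. So $\sigma(n(1))$ is a nontrivial
unipotent, and $h(\HH)$ is not contained in a geodesic.

In (i) we have $0=\Delta(b\circ h)=|dh|^2-|d(b\circ h)|^2$. So $dh$ is
everywhere parallel to $\nabla b$, and $h(\HH)$ lies in a geodesic, which is
impossible. The same happens in (ii) if $D>0$, because the Hessian of the
distance on $\HH^3\times\HH^3$ is nonnegative and vanishes only on pairs of
vectors tangent to the connecting geodesic. Thus $D=0$, and $d(h(z),h(w))$ is
invariant under the dense group $\langle\Gamma,g_\infty\rangle$. It is
therefore a function of $d(z,w)$.

For $w=z+l$ both distances are $2\log l+O(1)$ as $l\to\infty$. Hence
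$d(h(z),h(w))=d(z,w)+O(1)$ for all $z,w$, and $\sigma$ preserves translation
lengths. An element of trace $\tau$ has translation length $\ell$ given by
$4\cosh(\ell/2)=|\tau-2|+|\tau+2|$. With $\tau_0=\tau_{\gamma_*}(\rho_0)\ge0$
and $\tau'=\tau_{\gamma_*}(\sigma)$, \eqref{TRACE} now gives
\[
|l\tau'|+|l\tau'+4|=2l\tau_0+4\qquad(l\ge1).
\]
Letting $l\to\infty$ shows that $|\tau'|=\tau_0$, and then $l=1$ shows that
$\tau'=\tau_0$. This contradicts (A).

\emph{Case} (B). Here $\ZZ$ is a real tree. By \eqref{TRACE} and (B), the
translation length on $\ZZ_j$ of
\[
\gamma_2=n(-2)\cdot\gamma_*n(2)\gamma_*^{-1}
\]
is bounded below. So $\gamma_2$ acts hyperbolically on $\ZZ$. Every parabolic
$p\in\Gamma$ has bounded orbits on $\ZZ$, since
$d(z,p^lz)\le d(z,pz)+2\epsilon_{v_j}\log(2l)/L_{v_j}$ on $\ZZ_j$.

For $q\in\ZZ$ put $\psi_q=d(h(\cdot),q)$. Then $d\psi_q=\pm d\psi_{q'}$ almost
everywhere. Indeed $\psi_q+\psi_{q'}$ is constant on $h^{-1}[q,q']$, and
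$\psi_q-\psi_{q'}$ is locally constant off this set. Thus
$E_h(v)=|d\psi_q(v)|$ is an almost everywhere defined function on the unit
tangent bundle $G$, independent of $q$. It depends only on the distances
$d(h(z),h(w))$, and so is $\Gamma$-invariant.

In (ii) we have $E_h=E_{h'}$. This is clear if $D=0$. If $D>0$, it follows
because locally $D=d(h,q)+d(h',q)$ for a fixed $q$. Hence $E_h$ is invariant
under $\langle\Gamma,g_\infty\rangle$, and is constant almost everywhere. A
linear form on a plane has a kernel, so the constant is zero. Then $h$ is
constant, which is impossible since $\gamma_2$ has no fixed point.

In (i) the harmonic function $\psi=b\circ h$ satisfies $|d\psi(v)|=E_h(v)$. By
analyticity, $\psi\circ\gamma=\pm\psi+\text{const}$ for each $\gamma\in\Gamma$.
For parabolic $p$ this gives $\psi\circ p^2=\psi+\text{const}$, and the
constant is zero because $p$ has bounded orbits. Hence
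$\psi\circ\gamma_2=\psi$. But a Busemann function on a tree is unbounded on
every orbit of a hyperbolic isometry. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{JOINT}}\label{SJOINT}

We may assume that $\Gamma$ is torsion free. Indeed, passing to a torsion free
subgroup of finite index and restoring the cusp width to one merely divides
$\alpha$ and $y$ by a fixed integer.

We need the following consequence of \cite[Theorem 1]{JPT}. Let
$\mathcal U\subset\R^n$ be a fixed compact set, defined by polynomial equations
and non-strict inequalities over $\Z$. Let $P\ge0$ be an integer polynomial of
degree at most $D$, with coefficients at most $e^D$ in modulus, where $D\ge2$.
Then
\begin{equation}\label{JPT}
\min_{\mathcal U}P=0\qquad\text{or}\qquad
\min_{\mathcal U}P\ge\exp(-D^{C_{\mathcal U}}).
\end{equation}
In the first case $P$ has a zero in $\mathcal U$ with algebraic coordinates, by
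the Tarski--Seidenberg principle. We take the set $\mathcal U$ in Proposition
\ref{GAP} to be the intersection of $\mathcal R$ with a small closed rational
box.

\begin{proposition}\label{PAIR}
There is $c_0>0$ such that, for large $t$ and $\eta=\exp(-t^{c_0})$,
\[
\Bigl|\int_0^1f_1\bigl(\Gamma a(m_1)n(\alpha)a(e^{-t})\bigr)
f_2\bigl(\Gamma a(m_2)n(\alpha)a(e^{-t})\bigr)\,d\alpha\Bigr|<6\eta
\]
for all normalized $f_1,f_2$ and all distinct positive integers
$m_1,m_2\le1/\eta$.
\end{proposition}

\begin{proof}
Suppose, changing the sign of $f_1$ if necessary, that the integral is at least
$6\eta$. Put $N=\lceil\exp(t^{2c_0})\rceil$ and $T=e^t/N$. Note that
$\eta^{-B\log t}=N^{o(1)}$. Let $x_i(l)=\Gamma a(m_i)n(l/N)a(1/N)$. The
integral is the mean over $0\le l<N$ of $I(x_1(l),x_2(l))$, where
\[
I(x_1,x_2)=\int_0^1f_1(x_1n(s)a(1/T))f_2(x_2n(s)a(1/T))\,ds .
\]
At least $\eta N$ indices $l$ have $I\ge5\eta$. The arcs $x_i(l)n([0,1])$ cover
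the closed horocycle of height $m_i/N$ evenly. By \eqref{ARC}, we may thus
discard $o(\eta N)$ indices and assume that $x_i(l)\in X_{\eta^{-3/2}}$.

For $N^{1-o(1)}$ of the remaining indices we have $x_1(l)=\Gamma g_1h_l$, with
a common $g_1$ and $d(1,h_l)\le\eta^2$. By \eqref{SHEAR}, $h_ln(s)a(1/T)$ is
within $O(\eta^2)$ of $n(h_l\cdot s)a(1/T)$. A change of variable therefore
gives $I(\Gamma g_1,x_2(l)h_l^{-1})\ge4\eta$. The first argument no longer
depends on $l$, so Corollary \ref{FEWCOR} applies. It yields an element $g_2$
and a set $\mathcal L$ of $N^{1-o(1)}$ indices such that
\[
a(m_1)n(l/N)a(1/N)=\gamma_lg_1h_l,\qquad
a(m_2)n(l/N)a(1/N)=\gamma_l'g_2\epsilon_lh_l
\]
for $l\in\mathcal L$. Here $\gamma_l,\gamma_l'\in\Gamma$,
$d(1,\epsilon_l)\le\eta^{-B}/T$ and $\|g_i\|=N^{o(1)}$. Hence $\|\gamma_l\|^2$
and $\|\gamma_l'\|^2$ are at most $N^{1+o(1)}$. The $\gamma_l$ are distinct,
since $\gamma_l=\gamma_{l'}$ implies $n(l-l')=h_{l'}^{-1}h_l$. Moreover, with a
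suitable choice of signs,
\begin{equation}\label{NEAR}
\gamma_l'^{-1}a(m_2/m_1)\gamma_l=g_2\epsilon_lg_1^{-1}.
\end{equation}

We now deform $\Gamma$ so that these nearly equal matrices become equal. Fix
$l_0\in\mathcal L$, let $A=\matr{m_2}00{m_1}$, and put
\[
P(\rho)=\sum_{l\in\mathcal L}\bigl\|\rho(\gamma_l')^{-1}A\rho(\gamma_l)
-\rho(\gamma_{l_0}')^{-1}A\rho(\gamma_{l_0})\bigr\|^2 .
\]
By \eqref{NEAR}, $P(\rho_0)\le N^{O(1)}T^{-2}\le e^{-t}$. Follow the geodesic
from $i$ to $\gamma_li$, treating each cusp excursion as one step. This writes
$\gamma_l$ as a product of $O(\log N)$ factors. Each factor belongs to a fixed
finite set, or is a power $p^j$ with $|j|\le N^{O(1)}$ of one of finitely many
unipotents. The same holds for $\gamma_l'$. On $\mathcal R$ we have
$\rho(p^j)=1+j(\rho(p)-1)$. So $P$ is given by a sum of squares of integer
polynomials, and has degree $O(\log N)$ and coefficients $\exp(O(\log^2N))$.

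If $c_0$ is small, \eqref{JPT} shows that $P(\rho)=0$ for some algebraic
$\rho\in\mathcal U$. Then all the $\gamma_l$ lie in $\Lambda\gamma_{l_0}$,
where $\Lambda$ is defined by $\rho$ and $r=m_2/m_1$. Proposition \ref{GAP}
gives $|\mathcal L|\le N^{s+o(1)}$, a contradiction.
\end{proof}

The next result is a quantitative form of the principle, which goes back to
\cite{R1}, that pairwise independent joinings of horocycle flows are
independent.

\begin{proposition}\label{DOUBLE}
Let $\lambda$ be a probability measure on a finite power of $X$, invariant
under all $n(s)$. Let $\DD_k$ be the largest discrepancy of its projections to
at most $k$ coordinates. Then $\DD_{2k-1}\le Ck\,\DD_k^{1/(Ck^4)}$ for $k\ge2$.
\end{proposition}

\begin{proof}
Let $u=C_0k^3$, with $C_0$ large in terms of $B$. It suffices to show that
$\DD_k\le\eta^{4u}$ implies $\DD_{2k-1}\ll k\eta^{1/(12k)}$. We may assume that
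$0<\eta\le(Bk)^{-1}$. Put $T=\eta^{-u}$. A product of normalized functions of
at most $k$ coordinates has integral at most $k\DD_k\le\eta$ in modulus. Any
other product involving at most $2k-1$ coordinates can be written as
$F'(x')F(x)$, with $x\in X^k$, $x'\in X^{k'}$ and $k'<k$. Take $\Omega$ from
Proposition \ref{FEW}, and let $\Xi(x',x_1)$ be the positive part of
\[
\sup_{x_2,\dots,x_k}\frac1T\int_0^T
\bigl(F'(x'n(s))F(xn(s))-\Omega(xn(s))\bigr)\,ds-2\eta .
\]
Then $0\le\Xi\le1$ and $\|\Xi\|\le T^3$. For each $x'$, Proposition \ref{FEW}
shows that $\Xi(x',\cdot)$ vanishes outside a set of measure
$O(\eta^{-Bk^2\log u-3B}T^{-3})$, which is at most $\eta$. Both $\Xi$ and
$\Omega$ depend on at most $k$ coordinates. By the invariance of $\lambda$,
\[
\lambda(F'F)\le2\eta+\lambda(\Omega)+\lambda(\Xi)\le4\eta+2T^3\DD_k\le6\eta .
\]
The same holds with $-F'$ in place of $F'$. Now apply Lemma \ref{CONV}.
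\end{proof}

To prove Theorem \ref{JOINT}, let $\lambda$ be the law of
$(\Gamma a(m_i)n(\alpha)a(e^{-t}))_{i\le k}$ for uniform $\alpha\in\R/\Z$. It
is invariant under $n(s)$. Proposition \ref{PAIR}, \eqref{ARC} and Lemma
\ref{CONV} give $\log(1/\DD_2)\gg t^{c_0}$. Applying Proposition \ref{DOUBLE}
$O(\log 2k)$ times, we find
\[
\log(1/\DD_k)\ge t^{c_0}e^{-C\log^22k}-C\log^22k\ge t^{c_0/2}
\]
if $c$ is small. The points in the theorem are obtained by translating the
$i$th coordinate by $a(1/m_i)$. This multiplies norms by $O(\exp(t^c))$, and
the theorem follows. \qed

\section{Mean square estimates}\label{SVAR}

We return to a general $\Gamma$. Let $f$ be normalized, and equal to a constant
plus a function in $C_c^\infty(X)$. Implied constants may now depend on $f$.
For $y=e^{-t}$ put
\[
F(x)=f(\Gamma n(x)a(y)),\qquad
S_{M,t}(\alpha)=\frac1M\sum_{m\le M}F(m\alpha),\qquad
M_t=\exp\bigl((\log t)^3\bigr).
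\]

\begin{proposition}\label{VAR}
Let $t$ be large.
\begin{itemize}
\item[(a)] For $M_t\le M\le e^{3t}$ we have
$\int_0^1S_{M,t}^2\,d\alpha\ll t^{-4}$.
\item[(b)] If $\Gamma$ is arithmetic, there is $\theta_0=\theta_0(\Gamma)>0$
such that $\int_0^1S_{M,t}^2\,d\alpha\ll M^{-\theta_0}$ for $M\le M_t$.
\item[(c)] For congruence subgroups, (b) holds for each fixed $\theta_0<1$.
\end{itemize}
\end{proposition}

\begin{proof}
As in \cite[\S3]{MS}, we expand $F$ in a Fourier series. Put
\[
w(q)=\sum_{l\ne0}|\widehat F(ql)|^2,\qquad A(\xi)=\int_0^1F(x)F(x+\xi)\,dx .
\]
If $m=eq$ and $m'=eq'$ with $(q,q')=1$, the covariance of $F(m\alpha)$ and
$F(m'\alpha)$ has modulus at most $(w(q)w(q'))^{1/2}$. Summing over $e$ and
using Cauchy--Schwarz and \eqref{ARC}, we get
\begin{equation}\label{W}
\int_0^1S_{M,t}^2\,d\alpha\ll y^{2\beta}+\frac{\log2M}M\sum_{q\le M}w(q).
\end{equation}
By Parseval's formula, $w(q)\le q^{-1}\sum_{j\bmod q}A(j/q)$.

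(a) Apply Corollary \ref{FEWCOR} to the points $\Gamma n(\xi)$, with $\phi=F$,
$T=e^t$ and $\eta=t^{-5}$. The $\xi\in\R/\Z$ with $A(\xi)\ge4\eta$ lie in
$K=\exp(O(\log^2t))$ intervals of length $O(\eta^{-B}y)$. Hence
$w(q)\ll t^{-5}+K/q$, and \eqref{W} gives the result.

(b) Some conjugate of $\Gamma$ is commensurable with $\PSL(2,\Z)$. We may take
the conjugating element to fix $\infty$. Its dilation part is then rational, so
we may take it to be a translation. This conjugation does not change $w(q)$. We
may thus assume that the matrices $\Ad(\gamma)$, $\gamma\in\Gamma$, are
rational with bounded denominators.

Let $q\le M_t$ be large, $T=q^3$ and $\eta=T^{-1/u}$. Here the constant $u$ is
so large that $\eta^{-B\log u}$ and $\eta^{-B-1}$ are at most $q^{1/2}$. With
$x_j=\Gamma n(x+j/q)a(Ty)$ we have
\[
A(j/q)=\int_0^1\!\!\int_0^1F(x+sTy)\,f(x_jn(s)a(1/T))\,ds\,dx .
\]
By \eqref{ARC}, the $x$ with $x_j\notin X_{1/\eta}$ contribute $O(\eta)$.
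Suppose that $x_j,x_{j'}\in X_{1/\eta}$ are at distance $r$, where
$j\not\equiv j'\pmod q$. Then some element of $\Gamma n((j'-j)/q)\Gamma$ is
within $O(r/\eta)$ of the identity. It is not the identity, and its adjoint
matrix has denominators $O(q^2)$. Hence $r\gg\eta q^{-2}$, and so
$r>2\eta^{-B}/T$. By Corollary \ref{FEWCOR}, for each $x$ at most $q^{1/2}$ of
these points have inner integral $\ge4\eta$. Thus $w(q)\ll\eta+q^{-1/2}$, and
\eqref{W} applies.

(c) We express $A(j/q)$ through Hecke operators, following \cite{BSY}. Let
$\Gamma\supset\Gamma(N)$. Since $w(q)\le w(q')$ when $q'\mid q$, we lose only a
factor $O(M^\ve)$ in \eqref{W} by restricting to $(q,N)=1$. Modulo one, $j/q$
is then of the form $\xi=Nj'/q'$ with $q'\mid q$ and $(j',q')=1$. The function
$g\mapsto f(g)f(n(\xi)g)$ is $\Gamma(Nq'^2)$-invariant, and its derivatives are
bounded uniformly in $\xi$. By Selberg's theorem the rate of mixing is uniform
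on these covers. The usual thickening of the arc therefore gives, for some
$c'>0$,
\[
A(\xi)=\langle T_\xi f,f\rangle+O(q^Cy^{c'}).
\]
Here $T_\xi$ is the average over the double coset $\Gamma(N)n(\xi)\Gamma(N)$,
and the error is negligible for $q\le M_t$. On a nontrivial automorphic
representation with normalized Hecke eigenvalues $\lambda(e)$, the Hecke
relations show that $T_\xi$ acts by a scalar of modulus at most
\[
\frac1{q'}\sum_{e\mid q'}|\lambda(e^2)|
\ll_\ve q'^{\,\ve-1}\sum_{e\mid q'}|\lambda(e)|^2 .
\]
The Rankin--Selberg bound, or the divisor bound for Eisenstein series, gives
$\sum_{e\le M}|\lambda(e)|^2/e\ll_\ve M^\ve$ (see \cite{I}). The dependence on
the Casimir eigenvalue is polynomial, which is harmless since $f$ is smooth.
Hence $\sum_{q\le M}w(q)\ll_\ve M^\ve$ for every $\ve>0$, and (c) follows.
\end{proof}

\section{Proofs of the almost sure results}

Changing $y$ by a bounded factor translates $\lambda^\alpha_{M,y}$ by an
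element of a compact subset of $G$. This preserves convergence to $\mu$ and the
entropy of limits. We may therefore take $y=e^{-t}$ with $t$ an integer.

\begin{proof}[Proof of Theorem \ref{MAIN} and of the positive part of Theorem
\ref{ARITH}]
Almost every $\alpha$ is of Diophantine type $\frac52$. For such $\alpha$,
\cite[Theorem 3 and Remark 1.6]{MS} gives $\lambda^\alpha_{M,y}\to\mu$ as
$y\to0$ with $M\ge y^{-2}$. So let $M\le e^{2t}$. It suffices to treat
countably many $f$ as in Section \ref{SVAR}. Fix one of them, and a rational
$\ve>0$. At the cost of an error $O(\ve)$ in $S_{M,t}$, we may restrict $M$ to
the numbers $\lceil(1+\ve)^j\rceil$. There are $O_\ve(t)$ of these for each
$t$. By the Borel--Cantelli lemma it is enough to show that the measures
\[
p_{M,t}=\bigl|\{\alpha\in[0,1]:|S_{M,t}(\alpha)|>\ve\}\bigr|
\]
have a finite sum over the relevant pairs $(M,t)$. Proposition \ref{VAR}(a)
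disposes of all $M\ge M_t$. For arithmetic $\Gamma$ and $\theta<\theta_0$,
parts (b) and (c) bound the sum over $t^{1/\theta}\le M\le M_t$ by
$O_\ve(t^{-\theta_0/\theta})$, which is summable.

Let $\Gamma$ be non-arithmetic, $M\le M_t$ and $k=2\lceil\log t\rceil$. Expand
$S_{M,t}^k$, and apply Theorem \ref{JOINT} to the distinct indices in each
term. A sum of $M$ independent centred variables bounded by $1$ has $k$th
moment at most $(kM)^{k/2}$. Therefore
\[
p_{M,t}\le\ve^{-k}\bigl((k/M)^{k/2}+k\exp(-t^c)\bigr).
\]
This is $O_\ve(t^{-3})$ as soon as $M\ge e^3k\ve^{-2}$. That condition holds
eventually if $M/\log t\to\infty$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ENT}]
Let $\mathcal P$ be the compact space of probability measures on
$X\cup\{\infty\}$. Metrize it by $\sum_i2^{-i}|\lambda(f_i)-\lambda'(f_i)|$,
where the $f_i\in C_c(X)$ have $\|f_i\|\le1$ and span a dense subspace. The
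function $\Ent$ is lower semicontinuous on $\mathcal P$, and is infinite on
measures charging $\infty$. For a subset of $\mathcal P$, $\Ent$ denotes the
infimum.

Let $\BB$ run through a countable base of open balls, and let $\BB'$ be the
closed concentric ball of twice the radius. Choose a Lipschitz function between
the indicators of $\BB$ and $\BB'$. Composing it with
$x\mapsto M^{-1}\sum\delta_{x_m}$ gives a function $\Phi$ on $X^M$ with
$\|\Phi\|\ll_\BB1$. By Sanov's theorem \cite[Theorem 6.2.10]{DZ},
\begin{equation}\label{SANOV}
-\Ent(\BB)\le\liminf_{M\to\infty}\frac{\log\mu^M(\Phi)}M
\le\limsup_{M\to\infty}\frac{\log\mu^M(\Phi)}M\le-\Ent(\BB').
\end{equation}
Put $z_t(\alpha)=(\Gamma n(m\alpha)a(e^{-t}))_{m\le M}$ and
$Z_t=\Phi\circ z_t$. For $M\ll\log t$, Theorem \ref{JOINT} gives
$\int_0^1Z_t\,d\alpha=\mu^M(\Phi)+O(\exp(-t^c))$.

Let $0<\kappa_1<\kappa_2<\Ent(\BB')$, with $\kappa_1,\kappa_2$ rational. By
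\eqref{SANOV}, the sum of $\int_0^1 Z_t\,d\alpha$ over all $(M,t)$ with
$\kappa_1\le M^{-1}\log t\le\kappa_2$ is finite. So, almost surely,
$\lambda^\alpha_{M,e^{-t}}\in\BB$ for only finitely many such pairs. By lower
semicontinuity, every limit in the theorem has entropy at most $\kappa$.

Conversely, let $\kappa'>\Ent(\BB)$ be rational. Let $N$ be a large power of
two, and put $M=\lfloor(\log N)/\kappa'\rfloor$. By \eqref{SANOV},
$p=\mu^M(\Phi)\ge N^{-1+2\ve}$ for some fixed $\ve\in(0,\frac12)$. Choose a set
$\mathcal T$ of $\asymp N^{1-\ve}$ integers in $[N,2N]$, with gaps at least
$N^\ve$. We claim that
\begin{equation}\label{COV}
\int_0^1Z_tZ_{t'}\,d\alpha=p^2+O(N^{-3})\qquad(t<t'\text{ in }\mathcal T).
\end{equation}
Put $L=N^{7/\beta}$, replace $\alpha$ by $\alpha+se^{-t'}$, and average over
$0\le s\le L$. This changes $Z_t$ by $O(MLe^{t-t'})$, which is negligible. It
replaces $Z_{t'}$ by $\widetilde\Phi\circ z_{t'}$, where
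\[
\widetilde\Phi(x)=\frac1L\int_0^L\Phi\bigl((x_mn(ms))_{m\le M}\bigr)\,ds .
\]
By \eqref{MIX}, $\mu^M(|\widetilde\Phi-p|)\ll(ML^{-\beta})^{1/2}\ll N^{-3}$.
Also $\|\widetilde\Phi\|\ll(ML)^2$. Theorem \ref{JOINT}, applied to
$|\widetilde\Phi-p|$, now gives \eqref{COV}.

Thus $Z=\sum_{t\in\mathcal T}Z_t$ has mean $\gg N^\ve$, and its variance is at
most its mean plus $O(1)$. So $Z$ vanishes on a set of measure $O(N^{-\ve})$,
which is summable over powers of two. Almost surely, for every large $N$ there
is therefore $t\in[N,2N]$ with $\lambda^\alpha_{M,e^{-t}}\in\BB'$. Along these
pairs $M^{-1}\log t\to\kappa'$. Given $\lambda$ with $\Ent(\lambda)\le\kappa$,
let $\BB\ni\lambda$ shrink to $\lambda$ and let $\kappa'$ decrease to $\kappa$.
A diagonal sequence has the limit $\lambda$. Only countably many null sets have
been removed, so the conclusion holds for all $\kappa$ at once.
\end{proof}

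\section{Negative results}\label{SNEG}

It remains to exclude $\theta=1$ in Theorem \ref{ARITH}. We combine the
computation in \cite[\S7]{MS} with Khintchine's theorem.

\begin{proposition}
Let $\Gamma$ have finite index in $\PSL(2,\Z)$. For almost every $\alpha$ there
is a sequence $y\to0$ along which $\lambda^\alpha_{M,y}$, with
$M=\lceil\log(1/y)\rceil$, tends vaguely to zero.
\end{proposition}

\begin{proof}
For almost every $\alpha$ there are infinitely many $q$ with
$|q\alpha-p|\le(q\log q\log\log q)^{-1}$ for some integer $p$. Take
$y=(q^2\log\log q)^{-1}$, so that $M\sim2\log q$. Given $m\le M$, choose
$\gamma\in\PSL(2,\Z)$ with bottom row $(q,-mp)/\gcd(q,mp)$. Then
\[
\operatorname{Im}\gamma(m\alpha+iy)\ge\frac{y}{q^2y^2+M^2(q\alpha-p)^2}
\gg\log\log q .
\]
Hence all $M$ points leave every compact set.
\end{proof}

\end{document}
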